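# Formation and survival of supersymmetric Q-balls beyond the linear approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

A charged scalar condensate in a flat potential is expected to end up in Q-balls, but the evidence consists of linear analyses and of simulations over finite times. We prove, from the full nonlinear field equation in an expanding universe, that a finite domain of the condensate keeps nearly all of its charge in large localized lumps forever. The result requires no symmetry or smallness of the perturbations, and it holds up to a domain size far beyond the horizon. It also holds for a class of condensates that fill space. It bounds the charge that escapes and establishes, up to logarithms, the scaling of the Q-ball charge with the fourth power of the initial amplitude.

## Introduction

Supersymmetry offers a candidate for dark matter that is not an elementary particle. The squarks of the MSSM can form Q-balls, solitons held together by their baryon number [1, 2]. If supersymmetry breaking is mediated by gauge interactions, the potential levels off at large fields. A standard model of this behavior is

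$$U=m^4\ln\left(1+|\varphi|^2/m^2\right).\tag{1}$$

The mass of a Q-ball then grows only as $Q^{3/4}$ [3], and a large one is lighter than the nucleons into which it could decay.

Kusenko and Shaposhnikov [4] proposed that such objects arise from the Affleck–Dine condensate [5]. They found a band of growing linear perturbations and assumed that the resulting domains become Q-balls. The nonlinear stage and the efficiency of the conversion were left open.

Later progress on these questions has been mainly numerical. Kasuya and Kawasaki [6] found on the lattice that almost all the charge is absorbed, and that the largest Q-balls have $Q\propto(\varphi_0/m)^4$, where $\varphi_0$ is the initial amplitude. Charge distributions were measured in Refs. [7]. Enqvist and McDonald [8] evolved an isolated spherical lump in the gravity-mediated potential without expansion, and found a pulsating object that retains 30–90% of the charge. The role of the energy-to-charge ratio was stressed in Ref. [9]. We know of no proof that a condensate in an expanding universe leaves bound states behind.

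In flat spacetime one could appeal to the conservation laws, since a solution with $E<mQ$ cannot disperse (see, *e.g.*, Ref. [10]). In cosmology this argument fails. The condensate has negative pressure [11], and in the potential (1) the energy of a comoving volume grows almost as fast as the volume. This is how a homogeneous condensate acquires enough energy to turn into free particles. The closest published result is that of Avelino and Pinto [12], who bound the energy of a system that is assumed to remain in a region of fixed physical size. For a condensate, such confinement is what has to be shown.

Here we prove that the expansion does only a bounded amount of work on the condensate, and we deduce where the charge ends up. Call a connected region with $|\varphi|>m$ a lump. Let $f(Q_*)$ be the fraction of the charge $Q$ that lies outside lumps, or in lumps of charge at most $Q_*$. If $E_0$ is the initial energy, then in the potential (1)

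$$f(Q_*)\le C\,\frac{E_0}{mQ}\left(1.21+0.19\,Q_*^{1/4}\right)\qquad\text{at all later times.}\tag{2}$$

We compute $C$ for two kinds of initial data: an arbitrary configuration of finite extent, and a periodic configuration with nodes on the faces of its cell. For the Affleck–Dine condensate, $E_0/mQ$ is of order $(m/\varphi_0)\ln(\varphi_0/m)$, so the conversion is nearly complete. The proof uses weighted energies, in the tradition of the multiplier method for wave equations [13].

The lumps are Q-balls in the sense of Ref. [8] and of the simulations, that is, localized bound states which may be excited. We do not prove that they relax to their ground states. Nor do we treat a general small perturbation of an infinite condensate.

Section 1 shows how the energy restricts the distribution of charge at one instant. Section 2 bounds the energy for all times. Section 3 applies these results to the Affleck–Dine condensate, and Section 4 draws the consequences for dark matter.

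## 1. Binding of charge in Q-balls

We consider a classical field with Lagrangian $|\partial\varphi|^2-U(s)$, where $s=|\varphi|^2$, in the fixed metric $dt^2-a^2(t)\,d\mathbf x^2$. Lengths, gradients and volume integrals are physical, dots are time derivatives at fixed $\mathbf x$, and $\|\cdot\|$ is the $L^2$ norm. With $K=|\dot\varphi|^2$ and $G=|\nabla\varphi|^2$, the densities of energy and charge are

$$\rho=K+G+U,\qquad q=2\,{\rm Im}\,(\varphi^*\dot\varphi).$$

Their integrals are $E$ and $Q$, and $Q>0$ is conserved. All solutions are taken to be smooth. For the potential (1) the force has bounded derivatives, so smooth data remain smooth for all times.

We need only the following properties of the potential:

$$U(0)=0,\qquad U'(s)\ge0,\qquad U(s)\ge\mu^2\min(s,\Lambda^2).\tag{3}$$

The potential (1) is concave in $s$. It therefore obeys (3) for every $\Lambda>0$, with

$$\mu^2\Lambda^2=m^4\ln(1+\Lambda^2/m^2).\tag{4}$$

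A positive mass term or a positive $|\varphi|^6$ term does not spoil (3).

More generally than in the Introduction, let a lump be a connected component of the region $|\varphi|>\Lambda$. By (3), the total volume of the lumps is at most that of a sphere of radius

$$R(E)=\left(\frac{3E}{4\pi\mu^2\Lambda^2}\right)^{1/3}.\tag{5}$$

Write $|\varphi|=\psi+\min(|\varphi|,\Lambda)$, so that $\psi$ vanishes outside the lumps and $|\nabla\psi|^2\le G$. Since $2\min(|\varphi|,\Lambda)\,|\dot\varphi|\le(K+U)/\mu$, we have

$$|q|\le 2\psi|\dot\varphi|+\rho/\mu .\tag{6}$$

We will use the Faber–Krahn inequality [14]: if a function $g$ vanishes outside a set of volume $4\pi R^3/3$, of any shape, then $\|g\|\le(R/\pi)\|\nabla g\|$. Applied to $\psi$, it gives $\|\varphi\|\le(R(E)/\pi)(\int G)^{1/2}+\mu^{-1}(\int U)^{1/2}$. Hence

$$\int s\le\left(\frac{R(E)^2}{\pi^2}+\frac1{\mu^2}\right)E .\tag{7}$$

Let the $i$-th lump have volume $4\pi R_i^3/3$, energy $E_i$ and charge $Q_i$, and set $n_i=2\int_i\psi|\dot\varphi|$. The Cauchy–Schwarz and Faber–Krahn inequalities give $n_i\le(R_i/\pi)\int_i(K+G)$. Adding the potential energy and minimizing over $R_i$, we find

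$$E_i\ge\frac{\pi n_i}{R_i}+\frac{4\pi}{3}\mu^2\Lambda^2R_i^3\ge M n_i^{3/4},\qquad M=\frac{4\sqrt2\,\pi}{3}\sqrt{\mu\Lambda}.\tag{8}$$

This is the familiar mass formula for a flat potential [3], here in the form of an inequality for a lump of any shape and in any state of motion. Together with (6), it yields

$$|Q_i|\le E_i/\mu+(E_i/M)^{4/3}.\tag{9}$$

If $z=|Q_i|-E_i/\mu$ is positive, then $z=z^{3/4}z^{1/4}\le(E_i/M)|Q_i|^{1/4}$. In either case,

$$|Q_i|\le E_i\left(\frac1\mu+\frac{|Q_i|^{1/4}}{M}\right).\tag{10}$$

Inequalities (9) and (10) also hold for any union of lumps, because $\sum E_i^{4/3}\le(\sum E_i)^{4/3}$.

Now sum (10) over the lumps with $|Q_i|\le Q_*$, and add the integral of (6) over the exterior region. The result is

$$Q\,f(Q_*)\equiv\int_{|\varphi|\le\Lambda}|q|+\sum_{|Q_i|\le Q_*}|Q_i|\ \le\ E\left(\frac1\mu+\frac{Q_*^{1/4}}{M}\right).\tag{11}$$

Charges of both signs are counted with their absolute values.

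A connected region could still be a long filament or a sheet, so we also show that the charge is localized. Take any $R\ge R(E)$ and a cubic lattice of points $\mathbf r_j$ with spacing $R$. On the cube of side $2R$ centered at $\mathbf r_j$, define

$$\chi_j=\prod_{k=1}^3\cos\frac{\pi(\mathbf r-\mathbf r_j)_k}{2R},$$

and set $\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2=3\pi^2/4R^2$. The usual localization identity gives

$$\sum_j\|\nabla(\chi_j\psi)\|^2=\|\nabla\psi\|^2+\frac{3\pi^2}{4R^2}\|\psi\|^2\le\frac74\int G .$$

Let $V_j$ be the volume in which $\chi_j\psi>0$, and let $\nu_j=2\int\chi_j^2\psi|\dot\varphi|$. The steps leading to (8) show that

$$M\nu_j^{3/4}\le\int\chi_j^2K+\|\nabla(\chi_j\psi)\|^2+\mu^2\Lambda^2V_j .$$

At most eight of the $\chi_j$ are nonzero at any point, so $\sum\nu_j^{3/4}\le S\equiv8E/M$. Arrange the $\nu_j$ in decreasing order. Then $\nu_N^{3/4}\le S/N$, and $\sum_{j>N}\nu_j\le\nu_N^{1/4}S\le S^{4/3}N^{-1/3}$. It follows from (6) that, for every $N$, there are $N$ cubes of side $2R$ such that

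$$\int_{\text{outside the cubes}}|q|\le\frac E\mu+\frac{16}{N^{1/3}}\left(\frac EM\right)^{4/3}.\tag{12}$$

## 2. Expansion and the energy of a condensate

The field equation is $\Box\varphi+U'\varphi=0$, where $\Box=\partial_t^2+3H\partial_t-\nabla^2$. The momentum density and the stress are

$$\mathbf P=-2\,{\rm Re}\,(\dot\varphi^*\nabla\varphi),\qquad T_{ij}=2\,{\rm Re}\,(\nabla_i\varphi^*\nabla_j\varphi)+\delta_{ij}(K-G-U).$$

They satisfy $|\mathbf P|\le\rho$ and

$$\dot\rho+3H\rho+HT_{ii}+\nabla\cdot\mathbf P=0,\qquad \dot P_i+4HP_i+\nabla_jT_{ij}=0 .\tag{13}$$

For any weights $A$ and $\mathbf B$, the quantity $\mathcal E=\int(A\rho+\mathbf B\cdot\mathbf P)$ therefore obeys

$$\dot{\mathcal E}=\int\left[\dot A\rho+(\nabla A+\dot{\mathbf B}-H\mathbf B)\cdot\mathbf P+(\nabla_jB_i-HA\,\delta_{ij})T_{ij}\right],\tag{14}$$

up to surface terms. Since $3\rho+T_{ii}=6K+2G\ge0$, the choice $A=1$, $\mathbf B=0$ gives

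$$E(t)\le E_0\,(a/a_0)^3 .\tag{15}$$

A homogeneous condensate with $|\varphi|\gg m$ nearly saturates this bound. We must show that the growth stops.

Write $\dot H=-(1+\kappa)H^2$, so that $\kappa=1/2$ for matter domination and $\kappa=1$ for radiation domination. We first take $\kappa$ to be a constant between these values, and consider arbitrary data that vanish outside a sphere of radius $r_0$ at time $t_0$. The field then has finite extent at each time, and there are no surface terms.

Let $y=Hr$, where $r=a|\mathbf x|$, so that $\dot y=-\kappa Hy$. We choose $\mathbf B=b(y)\,\hat{\mathbf r}$ and $A=A(y)$, with

$$b=y+\frac{3}{10}y^3+\frac{3}{112}y^5,\qquad A=1+\frac{1+\kappa}{2}y^2+\frac{3(1+3\kappa)}{40}y^4+\frac{1+5\kappa}{224}y^6 .\tag{16}$$

These satisfy $A'=b+\kappa yb'$, which cancels the term with $\mathbf P$ in (14). With $T_\perp=T_{ii}-T_{rr}$, what remains is

$$\dot{\mathcal E}=-H\int\left[\alpha_0\,\rho+\alpha_1(\rho+T_{rr})+\alpha_2(2\rho+T_\perp)\right].\tag{17}$$

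Here $\alpha_1=A-b'$, $\alpha_2=A-b/y$, and

$$\alpha_0=\kappa yA'-\alpha_1-2\alpha_2=(2\kappa-1)\left[\frac\kappa2y^2+\frac{3(1+12\kappa)}{80}y^4+\frac{3(1+5\kappa)}{224}y^6\right]\ge0 .$$

Since $A$ increases with $\kappa$, the other two coefficients are bounded below by their values at $\kappa=1/2$:

$$\alpha_1\ge-\frac3{20}y^2+\frac3{56}y^4+\frac1{64}y^6,\qquad \alpha_2\ge\frac9{20}y^2+\frac9{56}y^4+\frac1{64}y^6 .$$

The form of the stress implies $0\le\rho+T_{rr}\le2K+2G$ and $2\rho+T_\perp\ge4K$. The bracket in (17) is thus at least $y^2(\frac32K-\frac3{10}G)$, and

$$\dot{\mathcal E}\le\int\sigma\,(G-K),\qquad\sigma=\frac3{10}Hy^2 .\tag{18}$$

The right-hand side can be removed with the help of the field equation, which implies $\frac12\Box s=K-G-sU'$. Define

$$J=\frac12\int(\sigma\dot s-\dot\sigma s),\qquad\text{so that}\qquad\dot J=\frac12\int(\sigma\,\Box s-s\,\Box\sigma).$$

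Direct differentiation gives $\dot\sigma=-(1+3\kappa)H\sigma$ and

$$\Box\sigma=(1+3\kappa)(4\kappa-1)H^2\sigma-\frac95H^3\ge-\frac95H^3 .$$

Using $U'\ge0$, we conclude that $\mathcal F=\mathcal E+J$ satisfies

$$\dot{\mathcal F}\le\frac9{10}H^3\int s .\tag{19}$$

Compared with $\dot E\le3HE$, we have gained two powers of $H$, and the coefficient is now integrable in time.

Next we compare $\mathcal F$ with $E$. Completing the square in $\varphi$ gives

$$J=\int\sigma\left[{\rm Re}\,(\varphi^*\dot\varphi)+\frac{1+3\kappa}{2}Hs\right]\ge-\frac3{50}\int y^2K .$$

Thus $\mathcal F\ge\int(A-b-\frac3{50}y^2)\rho$. Furthermore,

$$A-b-\frac{3y^2}{50}\ge\frac12+\frac{(1-y)^2}{2}+y^2\left(\frac{19}{100}-\frac{3y}{10}+\frac{y^2}{8}\right)+y^4\left(\frac1{16}-\frac{3y}{112}+\frac{y^2}{64}\right),$$

with equality at $\kappa=1/2$. Both quadratics in parentheses have negative discriminants. Therefore

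$$E\le2\mathcal F .\tag{20}$$

For the opposite comparison, suppose that at some time $t_1$ the field vanishes for $y>y_1$. Then $\|\varphi\|\le(y_1/\pi H_1)\|\nabla\varphi\|$, and $\mathcal F(t_1)\le\Gamma E_1$ for any

$$\Gamma\ge A(y_1)+b(y_1)+\frac3{10}y_1^2\left(\frac{y_1}{2\pi}+\frac{2y_1^2}{\pi^2}\right).$$

For $\kappa\le1$ we may take $\Gamma=3.8$ if $y_1=1$, and $\Gamma=78$ if $y_1=3$. Suppose also that

$$H_1^2\left[\frac{(4\Gamma)^{2/3}R(E_1)^2}{\pi^2}+\frac1{\mu^2}\right]\le1 .\tag{21}$$

As long as $\mathcal F\le2\Gamma E_1$, we have $E\le4\Gamma E_1$. Then (7), (20) and (21) give $\int s\le2\mathcal F/H_1^2$, and (19) becomes

$$\frac{d}{dt}\ln\mathcal F\le\frac95\frac{H^3}{H_1^2}.$$

Since $\int_{t_1}^\infty H^3dt\le H_1^2/3$, it follows that $\mathcal F\le e^{3/5}\Gamma E_1$. Because $e^{3/5}<2$, the value $2\Gamma E_1$ is never reached. Hence

$$E(t)\le2e^{3/5}\,\Gamma E_1<3.65\,\Gamma E_1\qquad\text{for all }t\ge t_1 .\tag{22}$$

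For a domain within the Hubble radius we can set $t_1=t_0$ and $\Gamma=3.8$. This gives

$$E(t)\le14\,E_0\qquad\text{if}\quad H_0r_0\le1,\quad H_0R(E_0)\le1,\quad H_0\le\mu/2,\tag{23}$$

since the left-hand side of (21) is then below $0.88$.

For a general domain we wait until $a_1=Y^2a_0$, where

$$Y=\max\{1,\ H_0r_0,\ 3H_0R(E_0),\ 2H_0/\mu\}.$$

Up to that time $E\le Y^6E_0$ by (15), and $H_1\le H_0/Y^3$. Thus $H_1R(E_1)\le1/3$ and $H_1\le\mu/2$. The edge of the domain moves no faster than light, so its position obeys $\dot y\le H(1-y/2)$. This gives $y_1\le2+H_0r_0/Y\le3$. With $\Gamma=78$, the left-hand side of (21) is below $0.77$. We conclude that *every solution of finite extent satisfies*

$$E(t)\le300\,Y^6E_0\qquad\text{for all }t\ge t_0 .\tag{24}$$

If the universe passes through several eras with different $\kappa$, the waiting argument is unchanged. At each later transition one has $Y<7$, so restarting the proof costs only another numerical factor.

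We now turn to a condensate that fills space. Divide space into comoving cubes of side $\ell(t)$, and let the data be odd under reflection in each face. The field equation preserves this property, so $\varphi$ vanishes on the faces at all times. The densities $\rho$ and $q$ are even under the reflections, and we let $E$ and $Q$ refer to one cell.

In this setting we can allow any expansion history with $\kappa(t)\ge1/2$. We can also include the Hubble-induced term $-cH^2s$ of Ref. [4]. We leave it out of $\rho$ and $T_{ij}$, so that it contributes the sources $cH^2\dot s$ and $-cH^2\nabla_is$ to (13).

Take $A=1$ and $\mathbf B=H\mathbf r$, with $\mathbf r$ measured from the center of the cell. This is the functional used in Ref. [12]. On a face with outward normal $\mathbf n$, we have $\mathbf P=0$ and $T_{ij}n_j=Gn_i$. Restoring the surface terms in (14), we obtain

$$\dot{\mathcal E}=\dot H\int\mathbf r\cdot\mathbf P-\frac{H\ell}{2}\oint G\,dS+cH^2\int(\dot s+3Hs).\tag{25}$$

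The surface term is never positive, because a nodal surface cannot transmit tension.

Let $u=\sqrt3H\ell/2$, so that $\dot u=-\kappa Hu$, and assume $u_0<1$. Then $|\mathcal E-E|\le uE$, and the first term of (25) is at most $(1+\kappa)HuE$. The lowest Dirichlet eigenvalue of the cube is $3\pi^2/\ell^2$, so $H\|\varphi\|\le(2u/3\pi)\|\nabla\varphi\|$. The last term of (25) is therefore at most

$$|c|H\left(\frac{2u}{3\pi}+\frac{4u^2}{3\pi^2}\right)E\le\frac{|c|}{2}HuE .$$

Since $1+\kappa+|c|/2\le(3+|c|)\kappa$, we find

$$\dot{\mathcal E}\le-(3+|c|)\,\frac{\dot u}{1-u}\,\mathcal E .$$

Thus $\mathcal E/(1-u)^{3+|c|}$ never increases, and

$$E(t)\le\frac{1+u_0}{(1-u_0)^{3+|c|}}\,E_0\qquad\text{for all }t\ge t_0 .\tag{26}$$

As $u\to0$, the same monotonicity shows that $E(t)$ tends to a limit. For $c=0$, larger cells are covered by using (15) until $u=1/2$. This gives $E\le768\,u_0^6E_0$ for any $u_0\ge1/2$.

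## 3. Conversion of the Affleck–Dine condensate into Q-balls

Let $E_{\max}=CE_0$ be any of the bounds (23), (24) or (26). The inequalities of Section 1 then hold at all times with $E$ replaced by $E_{\max}$. The level $\Lambda$ that defines the lumps need not be the one used to bound the energy. For the potential (1) with $\Lambda=m$, we have $\mu>0.832\,m$ and $M>5.40\,m$, and (11) becomes the announced result (2).

In addition, (12) places all of the charge, up to $E_{\max}/\mu$ and an arbitrarily small remainder, in a fixed number of cubes of fixed physical size. This charge does not take part in the dilution, and it cannot be stretched into walls or strings.

To see the size of the effect, consider the onset of rotation in the potential (1), when $H_0=\omega_0\equiv m^2/\varphi_0$. Take

$$\varphi=\varphi_0\,h(\mathbf r),\qquad\dot\varphi=i\epsilon\,\omega_0\,\varphi,\qquad L\equiv\ln(1+\varphi_0^2/m^2)\gg1 .\tag{27}$$

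The parameter $0<\epsilon\le1$ describes the orbit, which is nearly circular for $\epsilon=1$ and nearly radial for $\epsilon\ll1$. Let $h$ be a fixed smooth function of $r/r_0$, with values between 0 and 1, equal to 1 for $r\le r_0/2$ and to 0 for $r\ge r_0$. We measure the domain in Hubble radii, $y_0=H_0r_0\ge1$. Below, $\lesssim$ denotes an inequality up to a constant that depends only on this profile.

The data (27) have $E_0\lesssim m^4Lr_0^3$ and $Q\gtrsim\epsilon m^2\varphi_0r_0^3$. We may add any perturbation inside the sphere that at most doubles the energy and at most halves the charge. In (24) we choose $\Lambda=\varphi_0$. Then $\mu=\omega_0\sqrt L$ and $R(E_0)\lesssim r_0$, so $Y\lesssim y_0$. The energy per unit charge, and the fraction of the charge at $|\varphi|\le m$, therefore obey

$$\frac{E_{\max}}{Q}\lesssim\frac{y_0^6L}{\epsilon}\,\omega_0,\qquad f(0)\lesssim\frac{y_0^6L}{\epsilon}\,\frac m{\varphi_0}.\tag{28}$$

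*The conversion is nearly complete for every domain with*

$$y_0\ll\left(\frac{\epsilon\,\varphi_0}{mL}\right)^{1/6}.\tag{29}$$

We can also determine the charges of the lumps. Fix $y_0$, $\epsilon$ and a tolerance $\theta>0$, and let $\varphi_0/m$ become large. Define the lumps at the level $\Lambda=\sqrt{m\varphi_0}$. By (4), $\mu^2\Lambda^2\ge m^4L/2$. Hence $M\gtrsim mL^{1/4}$, and

$$\frac{E_{\max}}{\mu Q}=O\left(\sqrt{Lm/\varphi_0}\right)\to0 .$$

For $Q_*=(\theta MQ/2E_{\max})^4$, inequality (11) then gives $f(Q_*)\le\theta$. An upper limit on each charge follows from (9), since $E_{\max}=O(L\varphi_0^3/m^2)$. Therefore, *at every time, all but a fraction $\theta$ of the charge is carried by lumps with*

$$\frac{c_1\theta^4}{L^3}\left(\frac{\varphi_0}{m}\right)^4\le|Q_i|\le c_2\,L\left(\frac{\varphi_0}{m}\right)^4 .\tag{30}$$

The positive constants $c_1$ and $c_2$ depend only on $y_0$, $\epsilon$ and the profile. For these data, this proves the exponent found on the lattice [6]. It also shows that no later collisions or emission of scalar waves can change that exponent.

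The sixth power in (24) cannot be lowered. Take the unperturbed data (27) in a matter dominated universe. By causality, the comoving sphere of initial radius $r_0/4$ remains homogeneous until $a/a_0=(1+y_0/8)^2$. It contains at least $1/64$ of the charge, and its charge density at that time is

$$q=2\epsilon m^2\varphi_0\,(1+y_0/8)^{-6}.$$

By (3) and (6), $\rho\ge\min(\mu q,\mu^2\Lambda^2)$ at every point. With $\Lambda=m$, this gives

$$\frac EQ\ge\frac1{64}\min\left\{m\sqrt{\ln2},\ \frac{\ln2}{2\epsilon}\,\omega_0\left(1+\frac{y_0}{8}\right)^6\right\}.\tag{31}$$

Within the range (29), this matches the energy bound in (28) up to a constant and the factor $L$. For $y_0$ beyond $(\epsilon\varphi_0/m)^{1/6}$, the energy per unit charge reaches a fixed fraction of $m$. A stronger energy bound for such domains would require information about the seed perturbations.

For a numerical illustration we use the space-filling condensate, for which the constants are smaller. We keep the form (27), but now allow $H_0<\omega_0$. Let $h$ be a product of three functions, each of which rises linearly from 0 to 1 within a distance $\delta\ell$ of a pair of opposite faces. Rounding the corners changes $E_0$ and $Q$ arbitrarily little. Outside a fraction $6\delta$ of space, $|\varphi|$, $\rho$ and $q$ are exactly those of the homogeneous condensate, and $\delta$ can be arbitrarily small. Since $\int h^2=\ell^3(1-4\delta/3)^3$ and $\int|\nabla h|^2\le6\ell/\delta$,

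$$\frac{E_0}{Q}\le\frac{\omega_0}{2\epsilon}\,\frac{L+1+6/(\delta\,\omega_0^2\ell_0^2)}{(1-4\delta/3)^3}.\tag{32}$$

Take $\varphi_0=10^7m$, $\epsilon=1$, $\delta=0.02$, $\omega_0\ell_0=50$, $u_0=1/5$ and $|c|\le1$. Then $\omega_0/H_0\approx200$, comparable to the separation of scales at which the instability develops in Ref. [4]. The charge of a cell is $Q\approx2.3\times10^{33}$. Equation (32) gives $E_0/Q<18.1\,\omega_0$, and the factor in (26) is below $2.93$. Hence, at all times,

$$\frac EQ<5.4\times10^{-6}\,m,\qquad f(Q_*)<6.5\times10^{-6}+10^{-6}\,Q_*^{1/4}.\tag{33}$$

Fewer than seven parts per million of the charge are ever outside the lumps. Lumps with charge below $10^{16}$ hold at most about 1% of it, and those below $10^{20}$ at most about 10%.

## 4. Relic Q-balls and the dark matter

For the space-filling condensate, the energy of a cell tends to a constant. This constant is positive by (6) and (9). The mean density therefore falls as $a^{-3}$ at late times, although the initial pressure is close to $-\rho$.

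The abundance is bounded on both sides. Inequality (10), applied to the union of all lumps in a cell, bounds their energy from below, and (26) bounds it from above. In the example of Section 3, the energy of the lumps per unit of the original charge always lies between $2.4\times10^{-8}\,m$ and $5.4\times10^{-6}\,m$. For $m=1$ TeV this is at most 5.4 MeV per baryon. Without an outside source of energy, less than 0.6% of the baryon number could ever be released as nucleons.

It was suggested in Ref. [4] that the charge lost during the breakup might supply the ordinary baryons. Our bounds limit the part of this loss that is due to the dynamics of the scalar field. Suppose that all the charge outside the lumps at some time is converted into nucleons of mass $m_N$. In the same example, their mass density relative to that of the lumps is less than $280\,m_N/m$. For $m=10$ TeV this is below 0.03, while the observed ratio of baryons to dark matter is about 0.19. Another process, such as evaporation in the hot plasma [15], would then be needed. Interactions with the plasma and the gravity of the lumps are not included in our equations.

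The case that remains open is an infinite condensate with general small perturbations. For a periodic solution without nodal faces and with $c=0$, identity (25) still holds if $G$ in the surface integral is replaced by the normal stress. The energy bound can then fail only through tension transmitted across the faces of the cell, as happens for the homogeneous solution. Simulations show a network of filaments at the early stage of the breakup [16]. A proof that such networks generically break, with a bound on the work done on them until then, would extend (2) to that case.
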